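\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\Alpha}{\mathsf{alph}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\let\phi\varphi

\begin{document}

\title{On the size of $\FO^2$ descriptions of automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that a deterministic automaton accepting an $\FO^2[<]$-definable
language can be translated in polynomial time into unary temporal logic,
with repeated subformulas shared. The best earlier bound known to us is
exponential, even in the size of the syntactic monoid. The translation
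goes through partially ordered automata, for which we determine the exact
exponent: an $n$-state automaton has an unambiguous partially ordered
equivalent with at most $n^{\log_2 3}$ states, and this is optimal up to a
constant factor. It follows that every semigroup in $\DA$ has a sweeping
vectorial circuit of polynomial size, and that unambiguous monomials of
degree less than $n$ suffice in Sch\"utzenberger's theorem.
\end{abstract}

A logical characterization of a class of regular languages raises two
algorithmic questions: how to decide whether an automaton has an
equivalent formula, and how large that formula must be. The second one
matters as soon as the formula is meant to be read, or to be executed in
place of the automaton.

This paper deals with $\FO^2[<]$, first-order logic with two variables on
finite words. The languages it defines are those with a syntactic monoid
in $\DA$. They are also the disjoint unions of unambiguous monomials, the
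languages definable in both $\Sigma_2[<]$ and $\Pi_2[<]$, and the
languages of unary temporal logic \cite{Sch,PW,TW,EVW}; see \cite{TT,DGK}
for surveys. The classical constructions start from the syntactic monoid,
which can be exponentially larger than the automaton. They then use a
branching recursion on the alphabet or on Green's relations, at a further
exponential cost.

The closest earlier work is that of Paperman, Salvati and Soyez-Martin
\cite{PSS}. They compile semigroups into \emph{vectorial circuits}, which
model programs using SIMD instructions, and they improve on the classical
bounds by sharing subformulas. For aperiodic semigroups they obtain
circuits of polynomial size that use binary addition. For semigroups in
$\DA$ they obtain \emph{sweeping} circuits, a weaker model corresponding
to unary temporal logic, but of size exponential in the
$\mathcal{J}$-depth of the semigroup. This leaves open whether the
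passage from $\DA$ to its logic can be made polynomial.

We show that it can, and that the input may even be a deterministic
automaton.\footnote{Throughout, the size of a formula is its number of
distinct subformulas. The alphabet is part of the input, and the exponents
of our polynomials do not depend on it.} Our first result converts such an
automaton, with $n$ states, into an unambiguous partially ordered
automaton with at most $n^{\log_2 3}$ states and depth less than $n$. Both
the exponent and the depth are optimal. In particular, the language has a
two-variable definition of quantifier depth at most $n$. For piecewise
testable languages, a linear bound of this kind was obtained by Kl\'{\i}ma
and Pol\'ak \cite{KP}.

Our second result is a polynomial form of the inclusion
$\Sigma_2\cap\Pi_2\subseteq\FO^2$: partially ordered automata for a
language and for its complement can be turned into a temporal formula in
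polynomial time. The proof adapts the argument which bounds the depth of a
decision tree by the product of its two certificate complexities (see
\cite{BI} and the survey \cite{BdW}). Here the certificates are sets of
positions found by nested searches for first and last occurrences of
letters. They are a branching form of the condensed rankers of Kufleitner
and Weil \cite{KW}, which refine the turtle programs of \cite{STV} and the
rankers of \cite{WI}.

\section{An automata-theoretic approach to $\FO^2$}

Words are finite, over a finite alphabet $A$. The positions of $w$ are
$1,\dots,|w|$, and $\Alpha(w)$ is the set of letters occurring in $w$.

\subsection{Two-variable and temporal formulas}

We write $\FO^2$ for first-order logic with the order $<$, one unary
predicate for each letter, and two variable symbols. The formulas of
\emph{unary temporal logic}, $\TL$, are built from $\top$ and the letters
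using Boolean connectives and the operators $\FF$ and $\PP$. A letter
holds at the positions that carry it. The formula $\FF\phi$ (resp.\
$\PP\phi$) holds at a position if $\phi$ holds at some strictly later
(resp.\ earlier) position. A formula \emph{defines} $L$ if, for each
non-empty word $w$, it holds at position $1$ exactly when $w\in L$.

The \emph{size} of a formula is its number of distinct subformulas, and
algorithms output formulas as directed acyclic graphs. The usual
translation of $\TL$ into $\FO^2$ increases this size by a constant factor
only.

\subsection{A brief review of $\DA$ and partially ordered automata}

A language is $\FO^2$-definable if and only if its syntactic monoid lies
in the pseudovariety $\DA$ \cite{TW}. We use the following standard
description of $\DA$ \cite{TT,DGK}. Let $h\colon A^*\to M$ be a morphism
onto a finite monoid, and let $x^\omega$ denote the idempotent power of
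$x\in M$. Then $M\in\DA$ if and only if
\[
  h(u)^\omega h(v)\,h(u)^\omega=h(u)^\omega
  \qquad\text{whenever }\Alpha(v)\subseteq\Alpha(u).
\]

Deterministic automata are assumed to be complete. A
\emph{$\DA$-semiautomaton} is a finite non-empty set $Q$ with an action of
$A^*$ whose transition monoid is in $\DA$. This property passes to
$Q\times Q$ and to quotients by congruences. It also passes to the action
of a subalphabet on a subset which is closed under it.

\begin{lemma}\label{lem:DA}
An action on $Q$ has its transition monoid in $\DA$ if and only if, for
all $p\in Q$ and $u,v\in A^*$,
\begin{equation}\label{eq:DA}
  p\cdot u=p \text{ and } \Alpha(v)\subseteq\Alpha(u)
  \quad\Longrightarrow\quad
  p\cdot vu^r=p \text{ for some } r\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Alpha(v)\subseteq\Alpha(u)$, and let $e$ be a positive power of $u$
which acts idempotently. If the monoid is in $\DA$ and $p\cdot u=p$, then
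$p\cdot ve=p\cdot eve=p\cdot e=p$. Conversely, \eqref{eq:DA} applied to
$p=q\cdot e$ and to the word $e$ gives $q\cdot eve^r=q\cdot e$. Applying
$e$ once more yields $q\cdot eve=q\cdot e$. \qed
\end{proof}

Nondeterministic automata may have several initial states. A path is
\emph{successful} if it goes from an initial to a final state, and an
automaton is \emph{unambiguous} if no word labels two successful paths. A
\emph{move} is a transition between distinct states. An automaton is
\emph{partially ordered} if no cycle contains a move. Its \emph{depth} is
then the largest number of moves on a path. We let $B_\rho$ be the set of
letters labeling a loop at the state $\rho$.

A \emph{monomial} of \emph{degree} $d$ is a product
$B_0^*a_1B_1^*\cdots a_dB_d^*$ with $a_i\in A$ and $B_i\subseteq A$. It is
\emph{unambiguous} if each of its words has only one factorization of this
form. A partially ordered automaton accepts a union of monomials, one for
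each sequence of moves from an initial to a final state. If the automaton
is unambiguous, then these monomials are unambiguous and pairwise
disjoint. Partially ordered automata accept exactly the
$\Sigma_2[<]$-definable languages \cite{STV}.

\section{Main results}

We first pass from deterministic to partially ordered automata, and then
from these to formulas. We let $\alpha=\log_2 3$.

\subsection{From deterministic to partially ordered automata}

The construction proceeds by induction on the number of states, collapsing
a small congruence at each step. This is reminiscent of the use of maximal
proper surjections in the decomposition of semigroups \cite{RW}. The
following lemma lets us pay for each step with the states that disappear.

\begin{lemma}\label{lem:twins}
Let $Q$ be a $\DA$-semiautomaton with at least two states. One can compute
in polynomial time a set $\Lambda\subseteq A$, disjoint non-empty sets
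$D_1,D_2\subseteq Q$ and a congruence $\theta$ on $Q$ such that:
\begin{enumerate}
\item[(i)] $D_1$ and $D_2$ are closed under the letters of $\Lambda$;
\item[(ii)] each state outside $D_1\cup D_2$ is alone in its
  $\theta$-class, and every other class meets both $D_1$ and $D_2$;
\item[(iii)] if $p\mathrel\theta q$ and $a\notin\Lambda$, then
  $p\cdot a=q\cdot a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the strongly connected components of $Q\times Q$ outside the
diagonal, choose one, $\Sigma$, from which no other such component is
reachable. Let $\Lambda$ be the set of letters labeling a transition
within $\Sigma$. Each pair in $\Sigma$ is fixed by some word $u$ with
$\Alpha(u)=\Lambda$. So \eqref{eq:DA}, applied in $Q\times Q$, shows that
$\Sigma\cdot a\subseteq\Sigma$ for $a\in\Lambda$. For $a\notin\Lambda$,
the set $\Sigma\cdot a$ avoids $\Sigma$, and hence lies in the diagonal.
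The equivalence relation $\theta$ generated by $\Sigma$ is therefore a
congruence satisfying (iii).

Let $D_1$ and $D_2$ be the two projections of $\Sigma$. They satisfy (i)
and (ii), and each is strongly connected under $\Lambda^*$. Suppose that
they intersect, and let $(p,p')\in\Sigma$. Then $p'=p\cdot v$ for some
$v\in\Lambda^*$. Let $u$ fix $(p,p')$, with $\Alpha(u)=\Lambda$. By
\eqref{eq:DA} we have $p=p\cdot vu^r=p'\cdot u^r=p'$ for some $r$, a
contradiction. \qed
\end{proof}

\begin{theorem}\label{thm:po}
Given a deterministic automaton with $n$ states whose transition monoid is
in $\DA$, one can compute in polynomial time an equivalent unambiguous
partially ordered automaton, with at most $n^\alpha$ states and depth at
most $n-1$.
\end{theorem}

\begin{proof}
A \emph{simulator} of a semiautomaton $Q$ consists of a partially ordered
transition system over the same alphabet, a set $I_q$ of its states for
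each $q\in Q$, and a partial map $\out$ from its states to $Q$. We require
that, for all $q$ and $w$, exactly one path labeled $w$ goes from $I_q$ to
the domain of $\out$, and that its last state has output $q\cdot w$. It
suffices to build a simulator within the stated bounds. We then take
$I_{q_0}$ as the initial states, where $q_0$ is initial in $Q$, and we
take as final states those whose output is final.

If $n=1$, one state with a loop for every letter will do. Otherwise, apply
Lemma~\ref{lem:twins} and let $D=D_1\cup D_2$. Write $d_i=|D_i|$, and
assume without loss of generality that $d_1\ge d_2$. By (ii), $D$ is a
union of at most $d_2$ classes, so
\[
  |Q/\theta|\le n-d_1 .
\]
By induction we have simulators $\calN_0$ of $Q/\theta$ over $A$, and
$\calN_1,\calN_2$ of $D_1,D_2$ over $\Lambda$. Denote their data by $I^i$
and $\out_i$, and write $[p]$ for the $\theta$-class of $p$.

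Call a transition $(p,a)$ of $Q$ \emph{internal} if $p\in D$ and
$a\in\Lambda$, and \emph{external} otherwise. Whether $(p,a)$ is external
depends only on $[p]$ and $a$. If it is, then $p\cdot a$ also depends only
on $[p]$ and $a$, by (ii) and (iii).

Take the disjoint union of $\calN_0$, $\calN_1$ and $\calN_2$. For each
external transition $(p,a)$ with $p\cdot a\in D_i$, add an $a$-transition
from every state $\rho$ of $\calN_0$ with $\out_0(\rho)=[p]$ to every
state of $I^i_{p\cdot a}$. Let $I_q$ consist of $I^0_{[q]}$, together with
$I^i_q$ if $q\in D_i$. On $\calN_1$ and $\calN_2$ we keep the given
outputs. A state $\rho$ of $\calN_0$ has output $p$ if
$\out_0(\rho)=\{p\}$ with $p\notin D$, and no output otherwise.

This system is partially ordered. By the induction hypothesis, the paths
labeled $w$ from $I_q$ to the domain of $\out$ are exactly the following,
and all of them have output $q\cdot w$:
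\begin{enumerate}
\item[(a)] one path within $\calN_0$, if $q\cdot w\notin D$;
\item[(b)] one path within $\calN_1$ or $\calN_2$, if $q\in D$ and
  $w\in\Lambda^*$;
\item[(c)] one path using an added transition for each factorization
  $w=uav$ such that $(q\cdot u,a)$ is external, $q\cdot ua\in D$ and
  $v\in\Lambda^*$.
\end{enumerate}
By (i), cases (b) and (c) imply $q\cdot w\in D$. So there is exactly one
path if $q\cdot w\notin D$. Now let $q\cdot w\in D$. If the run of $w$
from $q$ uses no external transition, then (b) applies and (c) does not.
Otherwise (b) does not apply, and exactly one factorization satisfies (c),
namely the one at the last external transition of the run. Thus we have a
simulator.

Its depth is at most $(n-d_1-1)+1+(d_1-1)=n-1$. Since
$d_2\le\min(d_1,n-d_1)$, the bound on the number of states follows from
\[
  x^\alpha+y^\alpha+\min(x,y)^\alpha\le(x+y)^\alpha\qquad(x,y>0),
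\]
with $x=d_1$ and $y=n-d_1$. This inequality holds because
$(1+t)^\alpha-t^\alpha$ is increasing in $t$ and equals $2$ at $t=1$.
Finally, the recursion has at most $n^\alpha$ leaves, so it runs in
polynomial time. \qed
\end{proof}

\begin{example}\label{ex:depth}
The language $a^{n-1}a^*$ is accepted by an $n$-state deterministic
automaton with a monoid in $\DA$. In any automaton for it, a successful
path keeps at least $n-1$ transitions when its loops are removed. So the
bound on the depth is optimal.
\end{example}

\subsection{The exponent $\log_2 3$ is optimal}

The next statement shows that the worst case in Theorem~\ref{thm:po} is
$\Theta(n^\alpha)$ states, even if ambiguity is allowed. In the example, a
partially ordered automaton has to learn $k$ bits, and it cannot do so
without going through every state of partial knowledge.

\begin{theorem}\label{thm:lower}
For each $k\ge1$ there is a deterministic automaton with $n=2^k+2$ states,
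fewer than $3n$ letters and a transition monoid in $\DA$, such that every
equivalent partially ordered automaton has at least $3^k=(n-2)^\alpha$
states.
\end{theorem}

\begin{proof}
The states are the elements of the cube $\{0,1\}^k$ and two more states,
$\yes$ and $\no$. The initial state is $0^k$ and the only final state is
$\yes$. Every letter sends $\yes$ and $\no$ to $\no$.

For $1\le j\le k$ and $c_1,\dots,c_j\in\{0,1\}$ there is a letter
$\langle c_1\cdots c_j\rangle$ of \emph{level} $j$. Acting on a vector
$b$, it changes only the coordinate $j$, which becomes $c_j$ if
$b_1\cdots b_{j-1}=c_1\cdots c_{j-1}$, and $1-c_j$ otherwise. For each
$c\in\{0,1\}^k$ there is also a \emph{test letter} $t_c$, which sends $c$
to $\yes$ and all other vectors to $\no$.

Let us check \eqref{eq:DA}. It is trivial for $p=\yes$ and $p=\no$. Let
$p$ be a vector with $p\cdot u=p$, and let
$\Alpha(v)\subseteq\Alpha(u)$. Then $u$ and $v$ contain no test letter. By
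induction on $j$, the vectors $p\cdot vu^j$ and $p$ agree on the first $j$
coordinates. Indeed, if $u$ contains a letter of level $j$, then the
coordinate $j$ after reading $u$ is determined by the first $j-1$
coordinates before reading it. If it does not, then neither $u$ nor $v$
changes that coordinate. Hence $p\cdot vu^k=p$.

Now consider an equivalent partially ordered automaton with $N$ states.
For a state $\rho$, let $X(\rho)$ be the set of all $0^k\cdot x$, where
$x$ labels a path from an initial state to $\rho$. For each
$a$-transition from $\rho$ to $\rho'$ we have
$X(\rho)\cdot a\subseteq X(\rho')$. If $X(\rho)$ is a non-empty subset of
the cube, we define the \emph{pattern} of $\rho$, an element of
$\{0,1,*\}^k$. Its entry $j$ is the common coordinate $j$ of the vectors
in $X(\rho)$ if there is one, and $*$ otherwise. We show that all $3^k$
patterns occur.

Fix $c\in\{0,1\}^k$. Let $a_j=\langle c_1\cdots c_j\rangle$, and let
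$\bar a_j$ be the same letter with $c_j$ replaced by $1-c_j$. Let $u_0$ be
the empty word and
\[
  u_j=(u_{j-1}\,\bar a_j\,u_{j-1}\,a_j)^N\,u_{j-1}.
\]
By induction, $u_j$ sends every vector to one that starts with
$c_1\cdots c_j$. So $u_kt_c$ is accepted. Take a successful path for it
and remove its last transition. The last state $\rho$ of the remaining
path satisfies $X(\rho)=\{c\}$, and consequently all states on this path
have a pattern. Along this path:
\begin{quote}
$(\diamond)$ if a transition has a level other than $j$, and entry $j$ of
the pattern of its target is $\beta\in\{0,1\}$, then the same holds for
its source.
\end{quote}

We prove the following claim by induction on $j$. \emph{Suppose that a
subpath labeled $u_j$ ends in a state whose pattern starts with
$c_1\cdots c_j$. Then for each $z\in\prod_{i\le j}\{c_i,*\}$, the subpath
visits a state whose pattern starts with $z$.} This is trivial for $j=0$,
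so let $j\ge1$.

If $z_j=c_j$, consider the final factor $u_{j-1}$ of $u_j$. By
$(\diamond)$, entry $j$ equals $c_j$ throughout this factor, and we apply
the induction hypothesis to it.

Suppose that $z_j=*$. The subpath has fewer than $N$ moves, so one of the
$N$ periods of $u_j$ is read at a single state $\rho$. Then $X(\rho)$ is
closed under $a_j$ and $\bar a_j$. These letters give opposite values to
coordinate $j$ of any vector, so entry $j$ of the pattern of $\rho$ is
$*$. Consider the first transition after this period whose target has an
entry $j$ other than $*$. By $(\diamond)$ it is labeled $a_j$ or
$\bar a_j$. It is therefore preceded by a factor $u_{j-1}$, throughout
which entry $j$ is $*$. Let $\rho'$ be the last state of this factor. Some
vector in $X(\rho')$ starts with $c_1\cdots c_{j-1}$. If another one did
not, then the next letter would give different values to coordinate $j$ of
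these two vectors, contrary to the choice of the transition. So the
pattern of $\rho'$ starts with $c_1\cdots c_{j-1}$, and the induction
hypothesis applies to this factor. The claim follows.

Taking $j=k$ and letting $c$ vary, we obtain every pattern. Hence
$N\ge3^k$. \qed
\end{proof}

\subsection{Condensed markings as certificates}\label{sec:cert}

In this section and the next, we fix partially ordered automata for a
language $L$ and for its complement. Let $\calN$ be their disjoint union
and let $m$ be its number of states. Every word labels a successful path
of $\calN$. Such a path has fewer than $m$ moves, and the half of $\calN$
in which it lies tells whether the word is in $L$.

The \emph{type} of a word $x$ is the set of states
$\tau(x)=\{\rho\mid x\in B_\rho^*\}$. We have
$\tau(xy)=\tau(x)\cap\tau(y)$, and the empty word has the \emph{full} type,
consisting of all states. If a successful path makes no move on a factor
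$x$, possibly empty, then it reads $x$ at a state in $\tau(x)$. Hence:
\begin{quote}
$(\dagger)$ such a factor may be replaced by any $x'$ with
$\tau(x')\supseteq\tau(x)$. We obtain a successful path with the same
moves, so membership in $L$ does not change.
\end{quote}

We need the following pumping property. It is a quantitative form of the
familiar reason why languages in $\Sigma_2\cap\Pi_2$ satisfy the identity
of $\DA$ \cite{PW,DGK}.

\begin{lemma}\label{lem:shield}
Let $x$ and $y$ each be a product of $m$ words of type $\tau$, and let
$v,v'$ be words whose types contain $\tau$. For all words $s,t$, we have
$sxvyt\in L$ if and only if $sxv'yt\in L$.
\end{lemma}

\begin{proof}
A successful path for $sxvyt$ makes no move on one of the $m$ factors of
$y$. Write $y=y_1y_2$, cutting at the start of this factor. By
$(\dagger)$, we may insert $y_2xv'y_1$ at the cut without changing
membership in $L$. The result is $sxvyxv'yt$. In the same way, there is a
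factorization $x=x_1x_2$ such that we may insert $x_2vyx_1$ after $sx_1$
in $sxv'yt$. The result is again $sxvyxv'yt$. \qed
\end{proof}

A \emph{marking} of a word $w$ is a set $S$ of positions. It cuts the
other positions into $|S|+1$ intervals, possibly empty, called its
\emph{gaps}. The type of an interval is that of the factor it carries. We
say that $S$ is a \emph{certificate} for $w$ if membership in $L$ is
unchanged whenever each gap is replaced by a word of the same type.

A position of an interval $g$ is \emph{extremal in $g$} if, for some state
$\rho$, it is the first or the last position of $g$ whose letter is not in
$B_\rho$. The set $\ext(g)$ of these positions has at most $2m$ elements,
and the letters at these positions form a word of type $\tau(g)$. A
marking is \emph{condensed} if it has an enumeration $s_1,s_2,\dots$ in
which each $s_j$ is extremal in the gap of $\{s_1,\dots,s_{j-1}\}$ that
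contains it. As with a condensed ranker \cite{KW}, each position is thus
found by a search which does not cross a position found earlier.

\begin{proposition}\label{prop:cert}
Every word has a condensed certificate with at most $2m^3$ elements.
\end{proposition}

\begin{proof}
Let $T$ be the set of positions of the moves of a successful path for $w$.
Starting from the empty marking, we build a marking in stages, and we
declare some gaps \emph{frozen} along the way. At each stage we treat
every gap $g$ which meets $T$ and is not frozen, as follows.

Let $\tau=\tau(g)$. If $\tau$ is full, freeze $g$. Otherwise, mark the
last position of the shortest prefix of $g$ that has type $\tau$. Repeat
this on the part of $g$ remaining to the right, making $m$ marks in all.
Then make $m$ marks in the remaining part in the symmetric way, from the
right, using shortest suffixes. Stop early if at some point the remaining
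part no longer has type $\tau$. If all $2m$ marks have been made, freeze
the remaining middle part.

Each position is extremal in its gap at the time when it is marked, so the
marking is condensed. Each new gap which is not frozen has a type strictly
containing $\tau$. Hence marks are made only in the first $m$ stages, and
the process ends after at most one more stage. Fewer than $m$ gaps are
treated at each stage, so at most $2m^3$ positions are marked.

At the end, every gap is frozen or disjoint from $T$. A frozen gap has a
type containing some $\tau$, and it is flanked on each side by $m$
consecutive factors of type $\tau$ (we take them empty if $\tau$ is full).
Each of these factors is a union of gaps and marked positions, so it keeps
its type when gaps are replaced by words of the same type. To carry out
such a replacement, first change all the gaps that are not frozen, using
$(\dagger)$. Then change the frozen gaps one at a time, using
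Lemma~\ref{lem:shield}. Membership in $L$ is preserved at each step. \qed
\end{proof}

\subsection{From partially ordered automata to formulas}

Marking the extremal positions of all gaps, over and over, would uncover a
certificate, but it could produce exponentially many positions. We refine
only a few gaps in each round, and we choose them by running $\calN$ on a
short subword.

Let $S$ be a marking of $w$. Let $S^+$ be the union of $S$ and of the sets
$\ext(g)$, over all gaps $g$ of $S$. The \emph{sketch} of $S$ is the
subword of $w$ at the positions in $S^+$. The \emph{vote} of $S$ says
whether the sketch is in $L$. It is \emph{wrong} if exactly one of $w$ and
the sketch is in $L$.

Choose a successful path for the sketch, and regard its moves as positions
of $w$. A gap of $S$ is \emph{touched} if it contains one of these moves.
The \emph{refinement} $S'$ of $S$ is obtained by adding $\ext(g)$ to $S$
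for each touched gap $g$. Thus $|S'|\le|S|+2m^2$.

\begin{lemma}\label{lem:progress}
Let $C$ be a condensed certificate for $w$. If the vote of $S$ is wrong,
then $S'$ contains an element of $C\setminus S$.
\end{lemma}

\begin{proof}
Suppose first that a touched gap $g$ meets $C$. Let $s_1,s_2,\dots$ be an
enumeration showing that $C$ is condensed, and let $j$ be least such that
$s_j\in g$. Then $g$ is contained in a gap $h$ of
$\{s_1,\dots,s_{j-1}\}$. The position $s_j$ is extremal in $h$ and lies in
$g$, so it is extremal in $g$. Hence $s_j\in S'\setminus S$.

Suppose now that no touched gap meets $C$. We show that the vote is right.
Let $\hat w$ be obtained from $w$ by replacing each touched gap $g$ with
the subword at the positions in $\ext(g)$. Each replacement takes place
inside a gap of $C$ and preserves its type. Since $C$ is a certificate,
$\hat w\in L$ if and only if $w\in L$.

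On the other hand, $\hat w$ is obtained from the sketch by restoring the
original contents of the gaps that are not touched. This also preserves
types, and the chosen path makes no move in these gaps. By $(\dagger)$,
$\hat w\in L$ if and only if the sketch is in $L$. \qed
\end{proof}

\begin{theorem}\label{thm:formula}
Given partially ordered automata for a language $L\subseteq A^*$ and for
its complement, with $m$ states in total, one can compute in polynomial
time a $\TL$-formula defining $L$, of size $m^{O(1)}+O(m^2|A|)$. On each
word, this formula has the same value at all positions.
\end{theorem}

\begin{proof}
Let $S_0=\emptyset$ and $S_{r+1}=S_r'$. These markings form an increasing
sequence, so by Proposition~\ref{prop:cert} and Lemma~\ref{lem:progress},
at most $2m^3$ of them have a wrong vote. Therefore
\begin{quote}
$w\in L$ if and only if a majority of $S_0,\dots,S_{4m^3}$ vote for
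membership.
\end{quote}
These markings have at most $k=8m^5$ elements, and their sketches have
length at most $\ell=k+2m(k+1)$. It remains to carry out this computation
in $\TL$.

We represent a set of positions by a formula which holds exactly on this
set, and a bit by a formula which has the same value at all positions. Let
$A_{\rho\rho'}$ denote the disjunction of the letters labeling a
transition from $\rho$ to $\rho'$. These formulas have total size
$O(m^2|A|)$, and letters occur nowhere else. The bit
$\EE\phi=\PP\phi\lor\phi\lor\FF\phi$ says that $\phi$ holds somewhere. For
a formula $\sigma$, let
\[
  \nu_0(\sigma)=\top,\qquad
  \nu_{j+1}(\sigma)=\PP(\sigma\land\nu_j(\sigma)),\qquad
  \eta_j(\sigma)=\nu_j(\sigma)\land\neg\nu_{j+1}(\sigma).
\]
Then $\eta_j(\sigma)$ holds at a position if and only if exactly $j$
earlier positions satisfy $\sigma$.

Suppose that $\sigma$ represents the current marking $S$; initially
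$\sigma=\neg\top$. For $0\le j\le k$ and $0\le i<\ell$, let
\begin{align*}
  \gamma_j&=\neg\sigma\land\eta_j(\sigma), &
  \chi_{j,\rho}&=\gamma_j\land\neg A_{\rho\rho},\\
  \xi_j&=\textstyle\bigvee_\rho\bigl(\chi_{j,\rho}\land
     (\neg\PP\chi_{j,\rho}\lor\neg\FF\chi_{j,\rho})\bigr), &
  \sigma^+&=\sigma\lor\textstyle\bigvee_j\xi_j,\\
  \lambda_i&=\sigma^+\land\eta_i(\sigma^+).
\end{align*}
The formulas $\gamma_j$ represent the gaps of $S$, and the $\xi_j$
represent their extremal positions. The formula $\sigma^+$ represents
$S^+$, and $\lambda_i$ represents its $(i+1)$-st position, if there is
one.

The bits $\EE\lambda_i$ and $\EE(\lambda_i\land A_{\rho\rho'})$ give the
length of the sketch and the transitions available for each of its
letters. From these bits, a successful path for the sketch can be found in
time polynomial in $m$, by graph search. By the standard simulation of
algorithms by circuits, we can construct in polynomial time a Boolean
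circuit of size $m^{O(1)}$ which outputs the vote, and bits $t_i$ saying
whether this path moves on the $(i+1)$-st letter. We substitute the above
formulas for its inputs, so that each gate adds one subformula. The moves
and the refinement $S'$ are then represented by
\[
  \mu=\bigvee_i(\lambda_i\land t_i)
  \qquad\text{and}\qquad
  \sigma'=\sigma\lor\bigvee_j\bigl(\xi_j\land\EE(\gamma_j\land\mu)\bigr).
\]
Each round adds $m^{O(1)}$ subformulas. A Boolean circuit for the majority
of the $4m^3+1$ votes completes the construction. \qed
\end{proof}

\section{Consequences}

Combining the two translations gives the result announced in the
introduction.

\begin{theorem}\label{thm:main}
Given a deterministic automaton with $n$ states over $A$ which accepts an
$\FO^2$-definable language, one can compute in polynomial time a
$\TL$-formula and an $\FO^2$-sentence defining this language, both of size
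$n^{O(1)}|A|$.
\end{theorem}

\begin{proof}
After minimization, the transition monoid is the syntactic monoid, so it
lies in $\DA$. Apply Theorem~\ref{thm:po} to the automaton and to its
complement, and then Theorem~\ref{thm:formula} with $m\le2n^\alpha$. \qed
\end{proof}

A sweeping vectorial circuit \cite{PSS} reads a word as a family of bit
vectors, one for each letter, indicating where that letter occurs. Its
gates include the bitwise Boolean operations, prefix and suffix
disjunction, and the operations that clear the first or the last $1$ of a
vector.

\begin{corollary}
Given the multiplication table of a semigroup $S\in\DA$, one can compute
in polynomial time a sweeping vectorial circuit with $|S|^{O(1)}$ gates
which evaluates products in $S$. It has one output for each $s\in S$,
which is the all-one vector if the input word has product $s$, and the
zero vector otherwise.
\end{corollary}

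\begin{proof}
The monoid $S^1$ is in $\DA$, and right multiplication makes it a
$\DA$-semiautomaton over the alphabet $S$. Take $1$ as the initial state
and, for each $s$, apply Theorems~\ref{thm:po} and~\ref{thm:formula} with
$s$ as the final state. The truth vector of $\PP\phi$ is obtained from
that of $\phi$ by taking the prefix disjunction and clearing its first
$1$. The operator $\FF$ is symmetric. So each subformula costs a bounded
number of gates. \qed
\end{proof}

The bound on the depth in Theorem~\ref{thm:po} gives a sharp form of
Sch\"utzenberger's theorem \cite{Sch}, and a linear bound on quantifier
depth.

\begin{theorem}
Let $L$ be an $\FO^2$-definable language accepted by a deterministic
automaton with $n$ states. Then $L$ is a finite disjoint union of
unambiguous monomials of degree at most $n-1$, and it is defined by an
$\FO^2$-sentence of quantifier depth at most $n$.
\end{theorem}

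\begin{proof}
The first statement follows from Theorem~\ref{thm:po}, applied to the
minimal automaton. For the second one, we recall the standard proof that
an unambiguous monomial $K=B_0^*a_1\cdots a_dB_d^*$ is $\FO^2$-definable
(see \cite{DGK}), and check that it gives quantifier depth $d+1$.

The case $d=0$ is clear, so let $d\ge1$. The letters $a_i$ do not all lie
in $B_0\cap B_d$, since $(a_1\cdots a_d)^2$ would then have two
factorizations. By symmetry, assume that $a=a_i\notin B_0$. In a word of
$K$, the first $a$ is either one of the distinguished letters $a_j$, or it
lies in the factor from some $B_j^*$ with $1\le j<i$. Hence $K$ is a
finite union of languages
$\bigl(K'\cap(A\setminus\{a\})^*\bigr)\,a\,K''$, where $K'$ and $K''$ are
an initial and a final part of the product $K$, both of degree less than
$d$. These parts are again unambiguous.

Such a language is defined by saying that $a$ occurs, and by relativizing
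the sentences for $K'$ and $K''$ to the positions before and after the
first $a$. The guards are $\forall y\,(y\le x\to\neg a(y))$ and
$\exists y\,(y<x\land a(y))$, with $x$ and $y$ exchanged where needed.
They increase the quantifier depth by at most one. \qed
\end{proof}

The language $a^{n-1}a^*$ of Example~\ref{ex:depth} shows that the degree
$n-1$ is optimal. It also shows that linear quantifier depth is necessary,
since $a^i$ and $a^{i+1}$ satisfy the same $\FO^2$-sentences of depth $r$
as soon as $i\ge2r$.

Determinism cannot be dropped from Theorem~\ref{thm:main}, and one
automaton does not suffice in Theorem~\ref{thm:formula}. The lower bound
below uses the usual deletion argument behind small model properties of
unary temporal logic (compare \cite{EVW}).

\begin{proposition}
An $\FO^2$-definable language accepted by a nondeterministic automaton
with $n$ states is defined by a $\TL$-formula of size $2^{O(n)}|A|$. For
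each $k\ge1$, some $\FO^2$-definable language is accepted by a partially
ordered automaton with $k+2$ states and $k+2$ letters, and is defined by
no $\TL$-formula of size less than $2^k$.
\end{proposition}

\begin{proof}
The upper bound follows from the subset construction and
Theorem~\ref{thm:main}. For the lower bound, let
$A=\{b,c,a_1,\dots,a_k\}$. The automaton has an initial state $\iota$,
with a loop for every letter, and final states $0,\dots,k$. There is a
$b$-transition from $\iota$ to $0$, and an $a_j$-transition from $i$ to
$j$ whenever $0\le i<j$. The state $0$ has no loop, and a state $j\ge1$
has loops labeled $b,c,a_1,\dots,a_{j-1}$. No move is labeled by a loop
letter of its target. So the monomials of this automaton are unambiguous,
as one sees by reading from the right, and its language $L$ is
$\FO^2$-definable.

Let $w_0=bc$ and $w_j=w_{j-1}a_jw_{j-1}$. The word $w_k$ is not in $L$,
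since each $b$ in it is followed by $c$. The suffix after any of its $2^k$
occurrences of $c$ is a product of words $a_jw_{j-1}$ with increasing
indices $j$. Hence deleting any one of these occurrences gives a word in
$L$.

Let $\phi$ define $L$. For each subformula $\FF\psi$ (resp.\ $\PP\psi$) of
$\phi$, protect the last (resp.\ first) position of $w_k$ at which $\psi$
holds, if there is one. By induction on subformulas, deleting an
unprotected position changes no truth value at the other positions. So all
occurrences of $c$ are protected, and $\phi$ has at least $2^k$
subformulas. \qed
\end{proof}

We have not tried to optimize the exponent in Theorem~\ref{thm:main}. Our
construction relies on sharing, and gives no polynomial bound on the
length of a formula written out as a tree. We also leave open whether a
polynomial translation exists into the partially ordered two-way
deterministic automata of \cite{STV}, and whether Theorem~\ref{thm:main}
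extends to two-variable logic with the successor predicate.

\begin{thebibliography}{99}
\small

\bibitem{BI}
M.~Blum and R.~Impagliazzo.
Generic oracles and oracle classes.
In \emph{FOCS 1987}, pages 118--126.

\bibitem{BdW}
H.~Buhrman and R.~de Wolf.
Complexity measures and decision tree complexity: a survey.
\emph{Theoret. Comput. Sci.}, 288:21--43, 2002.

\bibitem{DGK}
V.~Diekert, P.~Gastin, and M.~Kufleitner.
A survey on small fragments of first-order logic over finite words.
\emph{Internat. J. Found. Comput. Sci.}, 19:513--548, 2008.

\bibitem{EVW}
K.~Etessami, M.~Y. Vardi, and Th.~Wilke.
First-order logic with two variables and unary temporal logic.
\emph{Inform. and Comput.}, 179:279--295, 2002.

\bibitem{KP}
O.~Kl\'{\i}ma and L.~Pol\'ak.
Alternative automata characterization of piecewise testable languages.
In \emph{DLT 2013}, LNCS 7907.

\bibitem{KW}
M.~Kufleitner and P.~Weil.
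On $\FO^2$ quantifier alternation over words.
In \emph{MFCS 2009}, LNCS 5734.

\bibitem{PSS}
C.~Paperman, S.~Salvati, and C.~Soyez-Martin.
An algebraic approach to vectorial programs.
In \emph{STACS 2023}, LIPIcs 254, article 51.

\bibitem{PW}
J.-\'E. Pin and P.~Weil.
Polynomial closure and unambiguous product.
\emph{Theory Comput. Syst.}, 30:383--422, 1997.

\bibitem{RW}
J.~Rhodes and P.~Weil.
Decomposition techniques for finite semigroups, using categories I.
\emph{J. Pure Appl. Algebra}, 62:269--284, 1989.

\bibitem{Sch}
M.-P. Sch\"utzenberger.
Sur le produit de concat\'enation non ambigu.
\emph{Semigroup Forum}, 13:47--75, 1976.

\bibitem{STV}
Th.~Schwentick, D.~Th\'erien, and H.~Vollmer.
Partially-ordered two-way automata: a new characterization of DA.
In \emph{DLT 2001}, LNCS 2295.

\bibitem{TT}
P.~Tesson and D.~Th\'erien.
Diamonds are forever: the variety DA.
In \emph{Semigroups, Algorithms, Automata and Languages}. World
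Scientific, 2002.

\bibitem{TW}
D.~Th\'erien and Th.~Wilke.
Over words, two variables are as powerful as one quantifier alternation.
In \emph{STOC 1998}, pages 234--240.

\bibitem{WI}
Ph.~Weis and N.~Immerman.
Structure theorem and strict alternation hierarchy for $\FO^2$ on words.
\emph{Log. Methods Comput. Sci.}, 5(3), 2009.

\end{thebibliography}

\end{document}
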